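\documentclass[a4paper,10pt]{amsart}
\usepackage{a4wide}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\DeclareMathOperator{\diam}{diam}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}
\newcommand{\D}{\mathscr{D}}

\swapnumbers
\numberwithin{equation}{section}
\makeatletter
  \let\c@equation\c@subsection
\makeatother

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{proposition}[subsection]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[subsection]{Remark}

\title{A short construction of adjacent systems of dyadic cubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyt\"onen and Kairema proved that a geometrically doubling quasi-metric space carries boundedly many systems of dyadic cubes such that every ball lies in a cube of comparable size from one of them. We give a short, self-contained proof of this theorem, including the construction of the cubes themselves. The cubes are the level sets of maps supplied by K\"onig's lemma, and the different systems come from colouring one net at each scale. The proof gives a little more than the original: all the systems have the same centres, and their number does not depend on the scaling parameter.
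\end{abstract}

\maketitle

\section{Introduction}

The dyadic cubes of $\R^n$ have one well-known defect as substitutes for balls: a small ball may lie only in very large cubes, or in none at all. The usual remedy is to work with the shifted systems
\begin{equation*}
  \{2^{-k}\big([0,1)^n+m+(-1)^kt\big):k\in\Z,\ m\in\Z^n\},\qquad t\in\{0,\tfrac13,\tfrac23\}^n,
\end{equation*}
which together provide, for every ball, a containing cube of comparable diameter.

Dyadic cubes in more general spaces go back to G.~David \cite{David} and M.~Christ \cite{Christ}, and a random version to T.~Hyt\"onen and H.~Martikainen \cite{HM}. The analogue of the shifted systems is the main theorem of T.~Hyt\"onen and A.~Kairema \cite[Theorem~4.1]{HK}, valid in every geometrically doubling quasi-metric space. Its proof has two parts. First, cubes are built around given centres: one takes the closure of the set of descendants of each centre, establishes the geometry of these closed sets, and removes their overlaps. Second, several new families of centres are selected with the help of a two-level labelling.

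Both parts have been revisited. A.~K\"aenm\"aki, T.~Rajala and V.~Suomala \cite{KRS} have a brief version of the first part, for one system with nested sets of centres in a metric space. P.~Auscher and Hyt\"onen \cite[Section~2]{AH} streamlined both parts, keeping the closures, the labels and the new centres. Hyt\"onen and O.~Tapiola \cite{HT} showed that the centres can stay fixed while only the parent relation varies. Their adjacent systems have an additional property, not considered here, but they are obtained from probabilistic boundary estimates, in metric spaces only, and for a scaling parameter that is small in terms of the doubling constant. For finite metric spaces, where one can start from a finest partition, related hierarchies appear in \cite{BFN,FL}.

The goal of this paper is a shorter proof of the full theorem of \cite{HK}, which is contained in Theorem~\ref{thm:adjacent} below. The idea is as follows. Let $p_k$ be a map which rounds the points of the space to a net of scale $\delta^k$. Its level sets have the right size, but they are not nested as $k$ varies. We therefore replace the $p_k$ by a solution of
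\begin{equation*}
  q_k=p_k\circ q_{k+1},\qquad \rho(x,q_k(x))<C_1\delta^k\qquad(k\in\Z).
\end{equation*}
For a fixed $x$, this asks for an infinite branch in a tree with finite non-empty levels, and K\"onig's lemma \cite{Konig} provides one. The level sets of the $q_k$ are our cubes, and they are nested partitions by their very definition. Moreover, $q_k(x)$ is the value of $p_k$ at a point very close to $x$, so a ball on which $p_k$ is constant, once slightly shrunk, lies in a single cube. What remains is a problem on one scale: to find boundedly many maps $p_k$ such that every small ball is collapsed to a point by one of them. A greedy colouring solves it.

In this argument no geometric series is summed, no limit is taken in the space, and no new centres are selected. Each estimate is one application of the triangle inequality. Closures enter only afterwards, in Lemma~\ref{lem:topology}, to check that the cubes are Borel sets and to see on which data they depend. The variant with a distinguished point, which needs a separate construction in \cite{HK}, becomes a special case.

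Several ingredients are borrowed. The tree of net points is Christ's, greedy labelling is used in \cite{HK}, and the idea of keeping the centres fixed is from \cite{HT}. On net points, our perturbed rounding maps act essentially as the perturbed parent relation of \cite{AH}. The space of branches occurs in \cite[Section~3]{KRS}, where it is derived from the cubes, whereas we derive the cubes from it; our way of choosing among several branches amounts to the tie-breaking of \cite{HK,KRS}. The contribution here is the reduction to one scale in Proposition~\ref{prop:rounding}, which replaces the analysis of the closed cubes and makes the selection of centres unnecessary. No result of the cited papers is used in the proofs.

\section{Definition and construction of one system}

\subsection{Set-up}\label{setup}
Throughout, $X$ is a non-empty set with a quasi-metric $\rho$. Thus $\rho\geq0$ is symmetric, vanishes exactly on the diagonal, and satisfies
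\begin{equation*}
  \rho(x,y)\leq A_0\big(\rho(x,z)+\rho(z,y)\big)
\end{equation*}
for some $A_0\geq1$. We write $B(x,r):=\{y:\rho(x,y)<r\}$, and assume that each ball of radius $r$ is covered by at most $A_1$ balls of radius $r/2$, where $A_1\geq2$ is an integer. A set is open if it contains a ball around each of its points. The balls themselves need not be open, nor even Borel.

A set $Z$ is \emph{$s$-separated} if its distinct points are at distance at least $s$, and \emph{$s$-dense} if it meets every ball of radius $s$. Every $s$-separated set extends to a maximal one, which is $s$-dense. A ball of radius $s/(2A_0)$ contains at most one point of an $s$-separated set $Z$. Hence, by $m\geq0$ applications of the doubling property,
\begin{equation}\label{eq:count}
  \#\big(Z\cap B(x,2^ms/(2A_0))\big)\leq A_1^m.
\end{equation}
In particular $Z$ is countable, and we always take it with a fixed enumeration. If $Z\neq\varnothing$, let $n_Z(x)$ be the first of the points of $Z$ nearest to $x$. By \eqref{eq:count} with $m=0$,
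\begin{equation}\label{eq:nearest}
  n_Z(x)=z\qquad\text{if }z\in Z\text{ and }\rho(x,z)<s/(2A_0).
\end{equation}

\begin{definition}\label{def:system}
Let $\delta\in(0,1)$ and $Z_k\subseteq X$ for $k\in\Z$. A \emph{dyadic system} with centres $(Z_k)$ and constants $c_1,C_1$ is a family of sets $Q^k_z$ ($k\in\Z$, $z\in Z_k$), the \emph{cubes} of generation $k$, such that:
\begin{enumerate}
  \item[(a)] for each $k$, the cubes $Q^k_z$ form a partition of $X$;
  \item[(b)] if $\ell\geq k$, then $Q^\ell_y$ is either contained in $Q^k_z$ or disjoint from it;
  \item[(c)] $B(z,c_1\delta^k)\subseteq Q^k_z\subseteq B^k_z:=B(z,C_1\delta^k)$;
  \item[(d)] if $\ell\geq k$ and $Q^\ell_y\subseteq Q^k_z$, then $B^\ell_y\subseteq B^k_z$.
\end{enumerate}
The \emph{open} and \emph{closed} cubes $\tilde Q^k_z$ and $\bar Q^k_z$ are the interior and the closure of $Q^k_z$.
\end{definition}

These are the properties (2.5)--(2.9) of \cite{HK}, with the cubes indexed by their centres. In this section and the next, we fix a level $k_0\in\Z$ and positive constants with
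\begin{equation}\label{eq:constants}
  c_0\leq C_0,\qquad 12A_0^3C_0\delta\leq c_0,\qquad c_1:=\frac{c_0}{3A_0^2},\qquad C_1:=2A_0C_0.
\end{equation}

\begin{theorem}[{\cite[Theorem~2.2]{HK}}]\label{thm:cubes}
For each $k\in\Z$, let $Z_k$ be $c_0\delta^k$-separated and $C_0\delta^k$-dense. Then there is a dyadic system of Borel sets with centres $(Z_k)$ and constants $c_1,C_1$. Its open and closed cubes of generation $k$ are determined by the $Z_\ell$ with $\ell\geq k$, and its cubes $Q^k_z$ by those with $\ell\geq\min(k,k_0)$.
\end{theorem}

Both this theorem and the existence of adjacent systems follow from the next result.

\begin{proposition}[From rounding maps to cubes]\label{prop:rounding}
For each $k\in\Z$, let $Z_k$ be $c_0\delta^k$-separated, and let $p_k\colon X\to Z_k$ be a map. Call a point $w\in X$ \emph{$k$-stable} if $p_k$ is constant on $B(w,c_0\delta^k/(2A_0))$. Assume that, for every $k$,
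\begin{enumerate}
  \item[(i)] $\rho(x,p_k(x))<C_0\delta^k$ for all $x\in X$;
  \item[(ii)] every $z\in Z_k$ is $k$-stable, and $p_k(z)=z$.
\end{enumerate}
Then there is a dyadic system with centres $(Z_k)$ and constants $c_1,C_1$ such that
\begin{equation}\label{eq:stable}
  B(w,c_1\delta^k)\subseteq Q^k_{p_k(w)}\qquad\text{for every $k$-stable point }w.
\end{equation}
Moreover, the cubes are Borel sets; $\tilde Q^k_z$ and $\bar Q^k_z$ are determined by the pairs $(Z_\ell,p_\ell)$ with $\ell\geq k$, and $Q^k_z$ by those with $\ell\geq\min(k,k_0)$.
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{thm:cubes}, assuming Proposition~\ref{prop:rounding}]
Take $p_k:=n_{Z_k}$. Then (i) is the density of $Z_k$, and (ii) is \eqref{eq:nearest}.
\end{proof}

\section{Verification of the construction}

We now prove Proposition~\ref{prop:rounding}, whose hypotheses are in force throughout this section. For $n>k$, write $p_{k,n}:=p_k\circ p_{k+1}\circ\dots\circ p_{n-1}$.

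\begin{lemma}[Nested balls]\label{lem:balls}
If $y\in Z_{k+1}$ and $\rho(x,y)\leq A_0C_1\delta^{k+1}$, then $x\in B^k_{p_k(y)}$. In particular, $B^{k+1}_y\subseteq B^k_{p_k(y)}$.
\end{lemma}

\begin{proof}
By \eqref{eq:constants} we have $A_0^2\delta\leq\frac12$ and $A_0C_0=\frac12C_1$. Hence (i) gives
\begin{equation*}
  \rho(x,p_k(y))<A_0(A_0C_1\delta+C_0)\delta^k\leq C_1\delta^k.\qedhere
\end{equation*}
\end{proof}

\begin{lemma}[A branch for every point]\label{lem:branch}
There are maps $q_k\colon X\to Z_k$ such that
\begin{equation*}
  q_k=p_k\circ q_{k+1}\qquad\text{and}\qquad x\in B^k_{q_k(x)}\qquad\text{for all }k\in\Z,\ x\in X.
\end{equation*}
\end{lemma}

\begin{proof}
This is K\"onig's lemma; we include the argument in order to fix the choices. Given $x$, let $S_k:=\{z\in Z_k:x\in B^k_z\}$. This set is finite by \eqref{eq:count}, it contains $p_k(x)$ by (i), and $p_k(S_{k+1})\subseteq S_k$ by Lemma~\ref{lem:balls}. So the non-empty finite sets $p_{k,n}(S_n)\subseteq S_k$ decrease as $n$ grows, and are eventually equal to a non-empty set $T_k(x)$. Taking $n$ large for both $k$ and $k+1$, we see that $p_k(T_{k+1}(x))=T_k(x)$.

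Let $q_{k_0}(x)$ be the first point of $T_{k_0}(x)$. For $k\geq k_0$, let $q_{k+1}(x)$ be the first point of $T_{k+1}(x)$ which $p_k$ maps to $q_k(x)$. For $k<k_0$, put $q_k(x):=p_k(q_{k+1}(x))$. Then $q_k(x)\in T_k(x)\subseteq S_k$ for all $k$.
\end{proof}

\begin{lemma}[The cubes]\label{lem:cubes}
The sets $Q^k_z:=\{x\in X:q_k(x)=z\}$ satisfy \textup{(a)--(d)} and \eqref{eq:stable}.
\end{lemma}

\begin{proof}
Level sets form a partition, which is (a), and (b) holds since $q_k=p_{k,\ell}\circ q_\ell$ for $\ell>k$. The second inclusion of (c) is part of Lemma~\ref{lem:branch}. If $w$ is $k$-stable and $x\in B(w,c_1\delta^k)$, then by \eqref{eq:constants}
\begin{equation*}
  \rho(q_{k+1}(x),w)<A_0(C_1\delta+c_1)\delta^k\leq\Big(\frac{c_0}{6A_0}+\frac{c_0}{3A_0}\Big)\delta^k=\frac{c_0}{2A_0}\delta^k,
\end{equation*}
so that $q_k(x)=p_k(q_{k+1}(x))=p_k(w)$. This proves \eqref{eq:stable} and, by (ii), the first inclusion of (c). Finally, let $Q^\ell_y\subseteq Q^k_z$. As $y\in Q^\ell_y$, we have $q_\ell(y)=y$ and $q_k(y)=z$. Thus $z=y$ if $\ell=k$, and $z=p_{k,\ell}(y)$ if $\ell>k$; now (d) follows by iterating Lemma~\ref{lem:balls}.
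\end{proof}

The construction is complete, and only the last sentence of the proposition is left to check. We recall that the closure of a set $E\neq\varnothing$ is $\{x:\rho(x,E)=0\}$. Indeed, the complement of this set is open, since $\rho(x',E)\geq\rho(x,E)/A_0-\rho(x,x')$, and it contains every open set disjoint from $E$. In particular, $\rho(x,y)\leq A_0r$ for all $x$ in the closure of $B(y,r)$.

\begin{lemma}[Measurability and dependence on the data]\label{lem:topology}
We have
\begin{equation*}
  \bar Q^k_z=\{x:z\in T_k(x)\},\qquad\tilde Q^k_z=\{x:T_k(x)=\{z\}\},
\end{equation*}
and the last sentence of Proposition~\ref{prop:rounding} holds.
\end{lemma}

\begin{proof}
For $n>k$, let $D_n:=\{y\in Z_n:p_{k,n}(y)=z\}$. Each $y\in D_n$ satisfies $y\in Q^n_y\subseteq Q^k_z\subseteq B^k_z$, so $D_n$ is finite. We have
\begin{equation*}
  F:=\{x:z\in T_k(x)\}=\bigcap_{n>k}\bigcup_{y\in D_n}B^n_y=\bigcap_{n>k}\bigcup_{y\in D_n}\overline{B^n_y},
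\end{equation*}
where the last step uses $\overline{B^{n+1}_y}\subseteq B^n_{p_n(y)}$ from Lemma~\ref{lem:balls}. So $F$ is closed, and it contains $Q^k_z$. Each point of $F$ is within $C_1\delta^n$ of $D_n\subseteq Q^k_z$ for all $n>k$, and therefore $F=\bar Q^k_z$. Since a ball meets only finitely many cubes of generation $k$, the closure of $X\setminus Q^k_z$ is $\bigcup_{z'\neq z}\bar Q^k_{z'}$. Taking complements gives the formula for $\tilde Q^k_z$.

The claims about dependence follow, since $T_k$ involves only the levels $\ell\geq k$, and $q_k$ only the levels $\ell\geq\min(k,k_0)$. Finally, write $<$ for the order of the enumeration. The choices made in Lemma~\ref{lem:branch} now read
\begin{equation*}
  Q^{k_0}_z=\bar Q^{k_0}_z\setminus\bigcup_{z'<z}\bar Q^{k_0}_{z'},\qquad
  Q^{k+1}_y=\big(Q^k_{p_k(y)}\cap\bar Q^{k+1}_y\big)\setminus\bigcup_{\substack{y'<y\\ p_k(y')=p_k(y)}}\bar Q^{k+1}_{y'}\quad(k\geq k_0).
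\end{equation*}
These sets are Borel by induction, and the coarser cubes are countable unions of them.
\end{proof}

\section{Adjacent systems with common centres}\label{sec:adjacent}

This section is devoted to the main theorem.

\begin{theorem}\label{thm:adjacent}
Let $0<\delta\leq(48A_0^5)^{-1}$, and for each $k\in\Z$ let $Z_k$ be a $\delta^k$-separated and $\delta^k$-dense set of reference points. Put $K:=A_1^{\lceil\log_2(12A_0^4)\rceil}$. Then there are dyadic systems $\D^1,\dots,\D^K$ of Borel sets, all with the centres $(Z_k)$ and the constants $c_1=(6A_0^3)^{-1}$, $C_1=4A_0^2$, such that
\begin{equation}\label{eq:adjacent}
  \text{every ball $B(x,r)$ lies in some }Q\in\D^1\cup\dots\cup\D^K\text{ with }\diam(Q)\leq96A_0^7\delta^{-1}r.
\end{equation}
\end{theorem}

In \cite[Theorem~4.1]{HK}, one assumes $\delta\leq(96A_0^6)^{-1}$ and obtains $K=K(A_0,A_1,\delta)$ systems, indexed by the reference points, with $c_1=(12A_0^4)^{-1}$, $C_1=4A_0^2$ and $\diam(Q)\leq8A_0^3\delta^{-2}r$. Theorem~\ref{thm:adjacent} is at least as strong in each of these respects. It also contains \cite[Proposition~4.3]{HK}, where a given point $x_0$ is to be a centre in every generation of every system: simply choose each $Z_k$ to contain $x_0$.

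We will apply Proposition~\ref{prop:rounding} with $c_0:=(2A_0)^{-1}$ and $C_0:=2A_0$. Then \eqref{eq:constants} holds with the stated $c_1$ and $C_1$. Set
\begin{equation*}
  \eps:=\frac{c_0}{2A_0}=\frac{1}{4A_0^2},\qquad\eta:=\frac{c_1}{2A_0}=\frac{1}{12A_0^4},
\end{equation*}
and let $Y_k$ be a maximal $\eta\delta^k$-separated subset of $X$.

\begin{lemma}[Rounding maps on one scale]\label{lem:maps}
For each $k\in\Z$ there are maps $p^1_k,\dots,p^K_k\colon X\to Z_k$ which satisfy \textup{(i)} and \textup{(ii)}, and such that every $y\in Y_k$ is $k$-stable for at least one of them.
\end{lemma}

\begin{proof}
Consider the balls $B(y,\eps\delta^k)$, $y\in Y_k$. If two of them meet, their centres are at distance less than $2A_0\eps\delta^k=\delta^k/(2A_0)$. By \eqref{eq:count} with $m=\lceil\log_2(1/\eta)\rceil$, each ball therefore meets at most $K-1$ of the others. Going through the balls in order, give each one a colour $t\in\{1,\dots,K\}$ not used by any earlier ball that it meets. Then balls of the same colour are disjoint.

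Let $s^t\colon X\to X$ collapse each ball of colour $t$ to its centre and fix all other points, and define
\begin{equation*}
  p^t_k:=n_{Z_k}\circ s^t.
\end{equation*}
The centre of each ball of colour $t$ is $k$-stable for $p^t_k$ by construction. Since $\rho(x,s^t(x))<\eps\delta^k$ for all $x$, we have $\rho(x,p^t_k(x))<A_0(\eps+1)\delta^k\leq C_0\delta^k$, which is (i). If $z\in Z_k$ and $\rho(x,z)<\eps\delta^k$, then $\rho(s^t(x),z)<2A_0\eps\delta^k=\delta^k/(2A_0)$. Hence $p^t_k(x)=z$ by \eqref{eq:nearest}, which is (ii).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:adjacent}]
Let $\D^t$ be the system that Proposition~\ref{prop:rounding} associates with $(p^t_k)_{k\in\Z}$. Given $B(x,r)$, choose $k$ with $\eta\delta^{k+1}<r\leq\eta\delta^k$, then $y\in Y_k$ with $\rho(x,y)<\eta\delta^k$, and then $t$ such that $y$ is $k$-stable for $p^t_k$. By \eqref{eq:stable}, a cube $Q\in\D^t$ of generation $k$ satisfies
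\begin{equation}\label{eq:inside}
  B(x,\eta\delta^k)\subseteq B(y,2A_0\eta\delta^k)=B(y,c_1\delta^k)\subseteq Q.
\end{equation}
Thus $B(x,r)\subseteq Q$, and $\diam(Q)\leq2A_0C_1\delta^k\leq8A_0^3(\eta\delta)^{-1}r=96A_0^7\delta^{-1}r$.
\end{proof}

\begin{remark}
It is noted in \cite[Remark~4.13]{HK} that the systems built there contain $B(x,\delta^{k+1})$ in a cube of generation $k$ whose centre is within $\delta^{k+1}$ of $x$. If this side property is wanted, the centres must be allowed to move, and the selection of \cite{HK,AH} can be done with a single label. Colour $Z_{k+1}$ greedily, with a number of colours depending only on $A_0,A_1,\delta$, so that each colour class is $2A_0\delta^k$-separated. Then $n_{Z_k}$ is injective on each class. For a given colour, replace $n_{Z_k}(y)$ by $y$ for every $y$ of that colour. The new set is $2A_0\delta^k$-dense. It is $\delta^k/(2A_0)$-separated, because $\rho(y,z)\geq\delta^k/(2A_0)$ for $z\in Z_k\setminus\{n_{Z_k}(y)\}$ by \eqref{eq:nearest}. So Theorem~\ref{thm:cubes} gives one system for each colour, with the same $c_1,C_1$ as above, and each $y\in Z_{k+1}$ is a centre of generation $k$ in one of them. If $\rho(x,y)<\delta^{k+1}$, its cube contains $B(y,c_1\delta^k)\supseteq B(x,\delta^{k+1})$, since $\delta\leq\eta$.
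\end{remark}

\section{Random systems}

Nothing forces us to use the same colour on all scales. Choosing the colours independently gives, with no further construction, a counterpart with fixed centres of the random adjacent systems of \cite[Sections~5--6]{HK}. The probabilistic argument is the familiar one; cf.\ \cite{HM,HK,AH}.

We keep the notation of Section~\ref{sec:adjacent}, and give $\Omega:=\{1,\dots,K\}^{\Z}$ the product of the uniform probability measures. For $\omega\in\Omega$, let $\D(\omega)$ be the dyadic system associated with the maps $(p^{\omega_k}_k)_{k\in\Z}$, and let $\omega+t$ be obtained by adding $t$ to every coordinate modulo $K$.

\begin{theorem}
For every $\omega\in\Omega$, the systems $\D^t:=\D(\omega+t)$, $t=1,\dots,K$, satisfy \eqref{eq:adjacent}. Given $x\in X$, $k\in\Z$ and $0<\tau\leq\eta$, the ball $B(x,\tau\delta^k)$ lies in a single cube of generation $k$ of $\D(\omega)$, for all $\omega$ outside an event of probability at most
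\begin{equation*}
  (\tau/\eta)^\theta,\qquad\theta:=\frac{\log(1-1/K)}{\log\delta}>0.
\end{equation*}
\end{theorem}

\begin{proof}
As in \eqref{eq:inside}, for every $x\in X$ and $j\in\Z$ there is a colour $t_j=t_j(x)$ such that $B(x,\eta\delta^j)$ lies in a cube of generation $j$ of $\D(\omega)$ whenever $\omega_j=t_j$. Since $\omega_j+t$ runs through all the colours, the first claim follows as before.

For the second, take $N\geq0$ with $\eta\delta^{N+1}<\tau\leq\eta\delta^N$. If $\omega_j=t_j$ for some $j\in\{k,\dots,k+N\}$, then $B(x,\tau\delta^k)\subseteq B(x,\eta\delta^j)$ lies in a cube of generation $j$, and hence in one of generation $k$. The probability that there is no such $j$ is $(1-1/K)^{N+1}=\delta^{(N+1)\theta}\leq(\tau/\eta)^\theta$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AH}
P.~Auscher and T.~Hyt\"onen,
\emph{Orthonormal bases of regular wavelets in spaces of homogeneous type},
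Appl. Comput. Harmon. Anal. \textbf{34} (2013), 266--296; arXiv:1110.5766.

\bibitem{BFN}
Y.~Bartal, N.~Fandina and O.~Neiman,
\emph{Covering metric spaces by few trees},
arXiv:1905.07559.

\bibitem{Christ}
M.~Christ,
\emph{A $T(b)$ theorem with remarks on analytic capacity and the Cauchy integral},
Colloq. Math. \textbf{60/61} (1990), 601--628.

\bibitem{David}
G.~David,
\emph{Morceaux de graphes lipschitziens et int\'egrales singuli\`eres sur une surface},
Rev. Mat. Iberoamericana \textbf{4} (1988), 73--114.

\bibitem{FL}
A.~Filtser and H.~Le,
\emph{Locality-sensitive orderings and applications to reliable spanners},
arXiv:2101.07428.

\bibitem{HK}
T.~Hyt\"onen and A.~Kairema,
\emph{Systems of dyadic cubes in a doubling metric space},
Colloq. Math. \textbf{126} (2012), 1--33; arXiv:1012.1985 (whose numbering we follow).

\bibitem{HM}
T.~Hyt\"onen and H.~Martikainen,
\emph{Non-homogeneous $Tb$ theorem and random dyadic cubes on metric measure spaces},
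J. Geom. Anal. \textbf{22} (2012), 1071--1107; arXiv:0911.4387.

\bibitem{HT}
T.~Hyt\"onen and O.~Tapiola,
\emph{Almost Lipschitz-continuous wavelets in metric spaces via a new randomization of dyadic cubes},
J. Approx. Theory \textbf{185} (2014), 12--30; arXiv:1310.2047.

\bibitem{KRS}
A.~K\"aenm\"aki, T.~Rajala and V.~Suomala,
\emph{Existence of doubling measures via generalised nested cubes},
Proc. Amer. Math. Soc. \textbf{140} (2012), 3275--3281; arXiv:1011.0683.

\bibitem{Konig}
D.~K\"onig,
\emph{\"Uber eine Schlussweise aus dem Endlichen ins Unendliche},
Acta Sci. Math. (Szeged) \textbf{3} (1927), 121--130.

\end{thebibliography}

\end{document}
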